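\documentclass[11pt,a4paper]{amsart}
\usepackage[text={14.5cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sS}{\mathsf S}
\newcommand{\fc}{\mathfrak c}
\renewcommand{\Re}{\operatorname{Re}}
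\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title[The unstable Muskat problem at large Bond number]{The thin film limit of the one-phase unstable Muskat problem at large Bond number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a thin fluid layer hanging from a ceiling in a porous medium, when the shallowness parameter $\mu$ tends to zero and the Bond number $\Bo$ tends to infinity with $\mu\Bo^{3/2}$ bounded. The number of unstable modes diverges, and the formal limit is the ill-posed backward Boussinesq equation. We prove, without smallness assumptions, that films which stay uniformly positive and below a diverging height converge along subsequences to solutions of $\partial_ta+\partial_x((a-c(t))\partial_xa)=0$. The shift $c\ge0$ is produced by wrinkles at the capillary length. Away from resonant Bond numbers, we find the exact condition on the parameters that forces $c=0$, and we show that every smooth positive solution of the backward Boussinesq equation is a limit. We deduce that non-analytic films break down in vanishing time, and we justify the refined thin film equation of Bocchi and Gancedo, in the sense of shadowing, for arbitrarily small $\mu$ in the unstable case.
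\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous fluid in a two-dimensional porous medium, or in a vertical Hele-Shaw cell, which hangs from an impermeable ceiling above a dry region. Let $z$ be the distance below the ceiling. The fluid occupies the set $\{0<z<h(t,x)\}$, where its velocity and pressure obey Darcy's law
\[
\frac{\nu}{k}\,\mathbf u=-\nabla \mathsf p+\rho g\,\mathbf e_z,\qquad \nabla\cdot\mathbf u=0 .
\]
Here $\nu$, $k$, $\rho$ and $g$ stand for viscosity, permeability, density and gravity. The free surface moves with the fluid, and the pressure on it is given by the Young--Laplace law with surface tension $\gamma$. This is the one-phase unstable Muskat problem. A layer of mean thickness $d$ and period $2\pi L$ is described by the numbers
\[
\mu=\frac{d^2}{L^2},\qquad \Bo=\frac{\rho gL^2}{\gamma},\qquad \bo=\sqrt\mu\,\Bo=\frac{\rho g\,dL}{\gamma}.
\]
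The flat layer is unstable to all nonzero wave numbers below $\sqrt{\Bo}$.

For small $\mu$, lubrication theory replaces the problem by the thin film equation $\partial_th+\partial_x(h(\partial_xh+\Bo^{-1}\partial_x^3h))=0$. For a given fluid, however, a long film has a large Bond number. The formal limit is then the backward Boussinesq equation
\begin{equation}\label{bouss}
\partial_ta+\partial_x(a\,\partial_xa)=0,
\end{equation}
which is ill-posed. We ask whether, and in what sense, \eqref{bouss} describes the flow.

\subsection{Previous results}
Surface tension makes the Muskat problem locally well-posed whatever the direction of gravity \cite{ES,Ngu}. For the hanging layer, small solutions are global if $\Bo<1$ \cite{GGS}. Unstable periodic equilibria bifurcate from the flat state when $\sqrt{\Bo}$ is an integer \cite{EM,EEM}. The limit of vanishing surface tension has been established in the stable configuration \cite{Amb,FN}. In the unstable one, asymptotics and computations indicate that an arbitrarily small surface tension can change a smooth flow by an amount of order one \cite{ST,CH}.

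The first rigorous lubrication limit for Darcy flow is due to Giacomelli and Otto \cite{GO}. Matioc and Prokert \cite{MP} obtained expansions of any order for positive films, and Kn\"upfer and Masmoudi \cite{KM} treated nonzero contact angles. These works concern motion driven by surface tension, with a parabolic limit equation.

The closest work to ours is that of Bocchi and Gancedo \cite{BG}, who added unstable gravity. They justified the thin film equation for $\Bo<1$ and data of size $O(\sqrt\mu)$. In the regime where $\bo$ is fixed and small, they derived the refined model
\begin{equation}\label{refined}
\partial_th=\cF_{\rm ref}(h):=-\partial_x\Big(h\big(\partial_xh+\tfrac1{\Bo}\partial_x^3h\big)\Big)-\frac\mu3\,\partial_x^2\big(h^3\partial_x^2h\big)
\end{equation}
and gave an error bound $C\mu^{3/2}$. That bound requires $\sqrt\mu/\bo+\mu/3>1$, so that the flat film is linearly stable for \eqref{refined}. As they point out, this keeps $\mu$ away from zero. If $\mu\to0$ with $\bo$ fixed, then $\Bo\to\infty$, which is the limit studied here.

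For lubrication models of Hele-Shaw flow, pinch-off in finite or infinite time was proved in \cite{GPS,CENV}. Finite-time rupture was recently obtained for sublinear mobilities \cite{HJ}. A limit related to ours arises for the one-dimensional Cahn--Hilliard equation with vanishing capillarity. For well-prepared data it is the gradient flow of the convexified energy \cite{BBMN,Del}. The effect of wrinkling on the limit for other data is raised as a question in \cite{Del}. In our problem the limiting energy is concave, so that every state is spinodal.

\subsection{Main results}
Let the parameters vary along a sequence such that
\[
\Bo\to\infty,\qquad \mu\Bo^{3/2}\to\ell\in[0,\infty),\qquad \sqrt{\Bo}-\lfloor\sqrt{\Bo}\rfloor\to\omega\in[0,1].
\]
The regime of \cite{BG} has $\ell=0$. We call the sequence \emph{non-resonant} if $0<\omega<1$, and we set
\begin{equation}\label{Sigma}
\Theta(c)=\omega+\tfrac{3\ell}{16}\,c(2-c),\qquad \Sigma=\{0\}\cup\{c\in(0,1):\Theta(c)\in\Z\}.
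\end{equation}

First, we identify the limits of films that do not rupture. Take any Muskat solutions on $[0,T]$ with $h\ge\eta>0$ and with $\Bo^{-1/2}\partial_xh(0)$ bounded in $L^2$. If $\bo>1/10$, assume also that $h(T)=O(\sqrt{\Bo})$. Theorem \ref{thm1} shows that a subsequence converges weakly to a solution of
\begin{equation}\label{limit}
\partial_ta+\partial_x\big((a-c(t))\,\partial_xa\big)=0,\qquad 0\le c(t)\le\sup\Sigma .
\end{equation}
The solutions need not be small, well prepared, or close to any reference flow. The shift $c$ does not depend on $x$, and it is the weak limit of the mean of $(\partial_xh)^2/(\Bo\,h)$. The limit $a$ is analytic in $x$, even at $t=0$. Hence, for $\bo\le1/10$, a fixed non-analytic datum leaves the class of regular solutions with $h\ge\eta$ in a time that tends to zero (Corollary \ref{break}).

Second, we prove a converse for non-resonant sequences. By Theorem \ref{thm2}, every smooth positive solution of \eqref{bouss} is a uniform limit of Muskat solutions, with error $O(1/\Bo)$. Moreover, for each nonzero $c\in\Sigma$, every smooth even solution $a>c$ of \eqref{limit} is the weak limit of Muskat solutions of the form
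\[
h=a+\sqrt{c(2a-c)}\,\cos\big(\lfloor\sqrt{\Bo}\rfloor x+\theta(t,x)\big)+o(1).
\]
The two theorems give a sharp criterion (Corollary \ref{sharp}): for non-resonant sequences, the formal equation \eqref{bouss} governs all the limits if and only if
\begin{equation}\label{criterion}
\omega+\frac{3\ell}{16}\le1 .
\end{equation}

Third, we let $\mu\to0$ in the regime of \cite{BG}. For fixed $\bo$, and $\sqrt{\Bo}$ away from the integers, Theorem \ref{thm3} attaches to every smooth positive solution $a$ of \eqref{bouss} a Muskat solution and a solution of \eqref{refined} such that
\[
\|h^{\rm MU}-a\|_{L^\infty}\le C\mu^{1/2},\qquad \|h^{\rm MU}-h^{\rm ref}\|_{L^\infty}\le C\mu^{3/2}.
\]

The main new ingredient is an equation for the wrinkles, which move on the fast time scale $\Bo^{-1/2}$. We write the local shape of the film as $|u+Ze^{iy}|^2$, where $y$ is the fast space variable. At any amplitude, $Z$ then solves a nonlinear Cauchy--Riemann equation in $x$ and the fast time. As for Floer's equation \cite{Flo}, a symplectic action decreases strictly along non-stationary solutions. This forces $|Z|$ to be constant in $x$ most of the time, and the periodicity of $Z$ produces the set $\Sigma$. The same monotonicity gives the linear estimate behind the converse.

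These results have the following limitations. Nothing is claimed after the loss of positivity, and Corollary \ref{break} does not distinguish thinning from loss of regularity. Theorem \ref{thm1} does not exclude rapid switching between elements of $\Sigma$, so it only places $c(t)$ in their convex hull. In Theorems \ref{thm2} and \ref{thm3} the initial data are part of the construction and are prescribed only up to the stated errors.

\subsection{Outline of the paper}
Section \ref{sec2} formulates the problem. Section \ref{sec3} contains bounds in terms of the dissipation and the function spaces. In Section \ref{sec4} we derive the equation for the wrinkles and build approximate solutions. Section \ref{sec5} treats the linearized problem. The theorems are stated and proved in Section \ref{sec6}.

\section{One-phase unstable Muskat problem}\label{sec2}

We use the dimensionless depth-averaged formulation of \cite[Section 2]{BG}, with the thickness $h$ as unknown. No dimensional quantity appears from now on. Let $\T=\R/2\pi\Z$. We write $\langle f\rangle$ for the mean, $\|f\|_p$ for the $L^p$ norm and $(f,g)=\int_\T f\bar g$. Subscripts $t,\tau,x,y,z$ denote derivatives. We put
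\[
\delta=\Bo^{-1/2},\qquad \beta=\sqrt\mu/\delta,\qquad N=\lfloor1/\delta\rfloor .
\]

For positive $h\in C^1(\T)$ and $\psi\in H^{1/2}(\T)$, let $\Phi$ be the variational solution of
\begin{equation}\label{ell}
\mu\Phi_{xx}+\Phi_{zz}=0\quad\text{in }\{0<z<h\},\qquad \Phi|_{z=h}=\psi,\qquad \Phi_z|_{z=0}=0 .
\end{equation}
The flux and the Dirichlet--Neumann operator are
\[
J[h]\psi=\int_0^h\Phi_x\,dz,\qquad \cG[h]\psi=-\partial_xJ[h]\psi .
\]
The operator $\cG[h]$ is symmetric: if $\Xi$ is any $H^1$ extension of a real $\chi$, then
\begin{equation}\label{form}
(\cG[h]\psi,\chi)=\iint\big(\Phi_x\Xi_x+\mu^{-1}\Phi_z\Xi_z\big)\,dz\,dx .
\end{equation}
The Muskat problem reads
\begin{equation}\label{muskat}
h_t=\cF(h):=\cG[h]P(h),\qquad P(h)=h+\delta q_x,\qquad q=\frac{\delta h_x}{\sqrt{1+\mu h_x^2}} .
\end{equation}
We abbreviate $J(h)=J[h]P(h)$ and $D(h)=(\cG[h]P(h),P(h))$.

\begin{definition}
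A \emph{solution} of \eqref{muskat} on $[0,T]$ is a positive function $h\in C([0,T];H^{5/2})\cap C^1([0,T];H^{-1/2})$ with $\langle h\rangle=1$ that satisfies the equation.
\end{definition}

The first variation of the energy $E$ below is $-P$. Hence solutions satisfy
\begin{equation}\label{energy}
\frac{d}{dt}E(h)=-D(h),\qquad E(h)=\int_\T\Big(\frac{\delta^2}{\mu}\big(\sqrt{1+\mu h_x^2}-1\big)-\frac{h^2}2\Big)dx .
\end{equation}

\subsection{The asymptotic regime}
The parameters $\mu$ and $\delta$ depend on an index $n$, which we usually omit, and
\begin{equation}\label{regime}
\delta\to0,\qquad \mu/\delta^3=\beta^2/\delta\to\ell\in[0,\infty),\qquad 1/\delta-N\to\omega\in[0,1].
\end{equation}
All estimates are meant for large $n$, with constants independent of $n$.

\section{Functional framework}\label{sec3}

We fix $\eta>0$, on which constants may depend, and let
\[
\mathcal H_\eta=\{h\in H^{5/2}(\T):h\ge\eta,\ \langle h\rangle=1\}.
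\]

\subsection{Bounds in terms of the dissipation}
For $h\ge\eta$ and $\Phi$ as in \eqref{ell}, define
\begin{equation}\label{prs}
p=\frac1\eta\int_0^\eta\Phi\,dz,\qquad r=\psi-p,\qquad s=\int_0^h(\Phi-p)\,dz .
\end{equation}
Unless otherwise stated, $\psi=P(h)$.

\begin{lemma}\label{avg}
For any real $\psi\in H^{1/2}$, with $J=J[h]\psi$ and $D=(\cG[h]\psi,\psi)$, we have $J=hp_x+s_x-rh_x$ and
\[
\eta\|p_x\|_2^2\le D,\qquad \int\frac{J^2}{h}\le D,\qquad \int\frac{r^2}{h}\le\mu D,\qquad \int\frac{s^2}{h^3}\le\mu D .
\]
In particular $\|J\|_1\le\sqrt{2\pi D}$ if $\langle h\rangle=1$.
\end{lemma}

\begin{proof}
Differentiating $s$ gives the identity. The bounds follow from \eqref{form}, the Cauchy--Schwarz inequality and $|\Phi(x,z)-p(x)|^2\le h\int_0^h\Phi_z^2\,dz$.
\end{proof}

\begin{lemma}\label{sup}
If $h\in\mathcal H_\eta$ and $D=D(h)\le\delta^{-4/3}$, then
\[
\|p\|_\infty+\|h\|_\infty+\|\delta h_x\|_\infty\le C(1+D)^{1/3}.
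\]
\end{lemma}

\begin{proof}
Let $Q=\|q\|_\infty$. Let $\bar h$ and $\bar P$ be the largest averages of $h$ and $|P|$ over intervals of length $\delta$. From $\delta q_x=P-h$ we get $\bar h\le\bar P+2Q$.

Suppose that $Q>14\bar P$. After a reflection we have $q(x_0)=-Q$ at some point. Since $\delta q_x\le|P|$, it follows that $\delta h_x\le q\le-Q/2$ on $[x_0,x_0+7\delta]$. As $h$ is positive, $h\ge3Q$ on $[x_0,x_0+\delta]$. Then $3Q\le\bar P+2Q$, a contradiction. Thus $Q\le14\bar P$ and $\bar h\le29\bar P$.

Since $\mu D/\delta\le1$, Lemma \ref{avg} gives $\bar P\le\|p\|_\infty+\bar h^{1/2}$. Therefore
\[
Q+\bar h\le C(1+\|p\|_\infty).
\]
Now average $p=h+\delta q_x-r$ over an interval of length $l=(1+D)^{-1/3}$ containing a maximum point of $|p|$:
\[
\|p\|_\infty\le l^{-1}\big(2\pi+2\delta Q+\sqrt{2\pi\mu D}\big)+\sqrt{lD/\eta}.
\]
The term with $Q$ can be absorbed because $\delta/l\to0$. Hence $\|p\|_\infty+Q+\bar h\le C(1+D)^{1/3}$. In particular $\beta Q\le C\delta^{1/2-4/9}\to0$. Since $\delta h_x=q(1-\beta^2q^2)^{-1/2}$, we conclude that $|\delta h_x|\le2Q$ and $h\le\bar h+2Q$.
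\end{proof}

\subsection{Spaces adapted to the capillary length}\label{spaces}
In this subsection $0<\omega<1$. Let $\cL=1+\delta^2\partial_x^2$, and let $\Lambda$ be the Fourier multiplier with symbol $\Lambda(k)=(1+|k|)(1+\sqrt\mu|k|)^{-1/2}$. We denote by $Y$, $Y^*$ and $X$ the spaces $H^{1/2}$, $H^{-1/2}$ and $H^{5/2}$ with the $n$-dependent norms
\[
\|\psi\|_Y=\|\Lambda\psi\|_2,\qquad \|f\|_{Y^*}=\|\Lambda^{-1}f\|_2,\qquad \|v\|_X=\|\cL v\|_Y .
\]
We also use
\[
|v|_*=\sum_k(1+\delta|k|)|\widehat v(k)|+\delta^3\|v_{xx}\|_Y,
\]
which controls $\|v\|_\infty$ and $\|\delta v_x\|_\infty$. Let $\Pi$ be the projection onto the frequencies $|k|\le N/2$.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(a)] For each $\eps>0$ and large $n$, $|v|_*\le\eps\|v\|_X+C_\eps\|v\|_2$. Also $\|v\|_2\le C\|v\|_X$.
\item[(b)] If $\|v_n\|_X\le C$, there are $v^{(0)},v^{(\pm1)}\in H^1$ such that, along a subsequence, $v_n-\sum_{|m|\le1}v^{(m)}e^{imNx}\to0$ in $L^2$.
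\item[(c)] $(v,\cL v)\ge\frac34\|\Pi v\|_2^2-C\delta\|v\|_X^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight of $X$ is $M(k)=\Lambda(k)|1-\delta^2k^2|$. Since $1/\delta$ stays away from $\Z$ and $\beta\to0$,
\begin{align*}
M(k)&\simeq1+\dist(k,\{0,\pm N\})&&\text{for }|k|\le2N,\\
M(k)&\simeq\delta^2k^2\Lambda(k)\gtrsim\delta^{-1}(\delta|k|)^{5/2}&&\text{for }|k|>2N .
\end{align*}
This gives (b) and the second bound in (a). The sum of $(1+\delta|k|)^2M(k)^{-2}$ over the frequencies at distance more than $m$ from $\{0,\pm N\}$ is $O(m^{-1}+\delta)$. Also $\delta^3k^2\Lambda(k)\le C+C\delta M(k)$. These two facts give (a). For (c), note that $1-\delta^2k^2\ge0$ for $|k|\le N$, while $|1-\delta^2k^2|=M/\Lambda\le C\delta M^2$ for $|k|>N$.
\end{proof}

\begin{proposition}\label{smooth}
Let $U=\{h\in X:h>\eta,\ \|h\|_X<1/\eta\}$. The maps $\cF:U\to Y^*$ and $J:U\to L^2$ are smooth, and they are bounded together with their derivatives of order at most three. For $h\in U$ we have $D(h)\le C$, and $(\cG[h]\psi,\psi)\simeq\|\psi\|_Y^2$ when $\langle\psi\rangle=0$. Moreover
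\begin{equation}\label{split}
\cF'(h)v=\cG[h]\cL v+\mathcal Rv,\qquad \|\mathcal Rv\|_{Y^*}\le C|v|_* .
\end{equation}
\end{proposition}

\begin{proof}
Put $\phi(x,z)=\Phi(x,zh(x))$ and $\nabla_\mu=(\partial_x,\mu^{-1/2}\partial_z)$. The quadratic form \eqref{form} becomes $\int_{\T\times(0,1)}\mathbb M\nabla_\mu\phi\cdot\nabla_\mu\phi$, and $J[h]\psi=\int_0^1(\mathbb M\nabla_\mu\phi)_1\,dz$, where
\[
\mathbb M=\begin{pmatrix}h&-z\sqrt\mu\,h_x\\-z\sqrt\mu\,h_x&(1+z^2\mu h_x^2)/h\end{pmatrix}.
\]
This matrix is uniformly elliptic on $U$. So the form is comparable to that of $\cG[1]$, whose symbol $|k|\tanh(\sqrt\mu|k|)/\sqrt\mu$ is comparable to $\Lambda(k)^2$ for $k\neq0$. By the Lax--Milgram lemma, the map $\psi\mapsto\nabla_\mu\phi$ from $Y$ to $L^2$ depends analytically on $\mathbb M\in L^\infty$, with uniform bounds. Hence $\cG[h]:Y\to Y^*$ and $J[h]:Y\to L^2$ have uniformly bounded derivatives in $h$ with respect to $|\cdot|_*$.

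Next,
\[
P(h)=\cL h+\mathcal N(h),\qquad \mathcal N(h)=\delta\partial_x\sum_{j\ge1}\binom{-1/2}{j}\beta^{2j}(\delta h_x)^{2j+1}.
\]
Let $|w|_{\mathcal W}=\sum|\widehat w(k)|+\delta^2\|w_x\|_Y$. The weight $|k|\Lambda(k)$ is increasing in $|k|$ and doubling. Young's inequality therefore gives $|w_1w_2|_{\mathcal W}\le C|w_1|_{\mathcal W}|w_2|_{\mathcal W}$. Also $|\delta v_x|_{\mathcal W}\le|v|_*$ and $\|\delta w_x\|_Y\le\delta^{-1}|w|_{\mathcal W}$. Since $\beta\to0$ and $\beta^2/\delta$ is bounded, the series converges in $Y$, and $\mathcal N$ has uniformly bounded derivatives with respect to $|\cdot|_*$. The claims follow from the product rule, with $\mathcal Rv=\cG[h]\mathcal N'(h)v+(\cG'[h]v)P(h)$.
\end{proof}

\section{Lubrication approximations}\label{sec4}

For a function $F(x,y)$ on $\T^2$, let $F^{(m)}(x)$ be its $m$-th Fourier coefficient in $y$, and let $F^\#(x)=F(x,Nx)$. We use two-scale compactness \cite{Ngs,All} in the following form. If $f_n$ is bounded in $L^2$, then along a subsequence $f_ne^{-imNx}\rightharpoonup F^{(m)}$ for all $m$, for some $F\in L^2$ with $\|F\|_2\le C\liminf\|f_n\|_2$. The same holds with an additional time variable.

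\subsection{The two-scale limit}
We say that $h_n$ has \emph{profile} $(a,B)$ if $h_n\to a$ and $2h_ne^{-iNx}\to B$ in distributions. Every sequence in $\mathcal H_\eta$ has a subsequence with a profile. We then write
\[
H=a+\Re(Be^{iy}),\qquad V=\omega+\tfrac{3\ell}{16}|B|^2 .
\]
When $H\ge\eta$, we also set
\[
\sigma=\sqrt{a^2-|B|^2},\qquad u=\sqrt{(a+\sigma)/2},\qquad Z=\frac{B}{2u},\qquad \xi=\frac Zu .
\]
Then $|\xi|<1$ and
\begin{equation}\label{fejer}
H=|u+Ze^{iy}|^2,\qquad a=u^2+|Z|^2,\qquad \sigma=u^2-|Z|^2=a-2|Z|^2\ge\eta .
\end{equation}
We measure the wrinkles of a film by
\[
\fc(h)=\min\{1,\ \delta^2\langle h_x^2/h\rangle\}.
\]

\begin{lemma}\label{static}
Let $h_n\in\mathcal H_\eta$ have profile $(a,B)$, with $D(h_n)$ bounded. Then $a,B\in H^1$, $H\ge\eta$ and $\eta\|a_x\|_2^2\le\liminf D(h_n)$. We have $p_n\to a$ and $h_n-H^\#\to0$ uniformly, and $\fc(h_n)\to2\langle|Z|^2\rangle$. In distributions,
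\begin{equation}\label{staticrel}
e^{-iNx}\partial_xp_n\to-(B_x-iVB),\qquad e^{-imNx}\big(J(h_n)-H^\#\partial_xp_n\big)\to0\quad(m\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{avg} and \ref{sup}, the functions $h_n$, $p_n$, $q_n$ and $\delta\partial_xh_n$ are bounded, and $\|r_n\|_2+\|s_n\|_2=O(\sqrt\mu)=o(\delta)$. Put $B_n=(h_n-p_n-iq_n)e^{-iNx}$. From $\delta h_x=q+\frac12\beta^2q^3+O(\beta^4)$ and $\delta q_x=p+r-h$ we obtain
\begin{equation}\label{Bn}
\partial_xB_n=i\omega B_n-e^{-iNx}\partial_xp_n+\tfrac\ell2e^{-iNx}q_n^3+o(1)\quad\text{in }L^2 .
\end{equation}
Thus $p_n$ and $B_n$ are bounded in $H^1$. Since $h_n=p_n+\Re(B_ne^{iNx})$, they converge uniformly to $a$ and $B$. It follows that $h_n-H^\#$, $q_n-H_y^\#$ and $\delta\partial_xh_n-H_y^\#$ tend to zero uniformly, and that $H\ge\eta$.

We have $(H_y^3)^{(1)}=\frac{3i}8|B|^2B$, so \eqref{Bn} gives the first limit in \eqref{staticrel}. The second follows from $J-hp_x=s_x-rh_x$, after an integration by parts in the term with $s$. Finally, $\log H=2\log u+2\Re\log(1+\xi e^{iy})$, so that
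\[
(H_y^2/H)^{(0)}=\big((H-a)\log H\big)^{(0)}=\Re(B\bar\xi)=2|Z|^2 .
\]
Its mean is $1-\langle\sigma\rangle<1$, which gives the limit of $\fc(h_n)$.
\end{proof}

We will apply this lemma at each time, by the following consequence of Chebyshev's inequality.

\begin{remark}\label{goodtimes}
Let $\int D(h_n(\tau))\,d\tau$ be bounded on a finite interval. Suppose that, for almost every $\tau$, $F_n(\tau)\to0$ along every subsequence on which $D(h_n(\tau))$ is bounded. Then $F_n\to0$ in measure.
\end{remark}

\begin{proposition}\label{cell}
Let $h_n\in C([0,R];\mathcal H_\eta)$ with $\fint_0^RD(h_n)\,d\tau\le K$. Assume that $h_n(\tau)$ has profile $(a,B(\tau))$ for each $\tau$, with $a$ independent of $\tau$. Then $\|a\|_{H^1}\le C_K$, and for almost every $\tau$ we have $B(\tau)\in H^1$ and $H\ge\eta$. There is $\cJ(\tau,x,y)$ with $\fint_0^R\|\cJ\|_2^2\,d\tau\le C_K$ such that
\begin{equation}\label{cellrel}
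(\cJ/H)^{(0)}=a_x,\qquad (\cJ/H)^{(1)}=-(B_x-iVB).
\end{equation}
Along a subsequence, $\int J(h_n)e^{-imNx}\phi\,dx\rightharpoonup\int\cJ^{(m)}\phi\,dx$ in $L^2(0,R)$ for all $m\in\Z$ and $\phi\in C^\infty(\T)$. The constant $C_K$ does not depend on $R$.
\end{proposition}

\begin{proof}
Fatou's lemma and Lemma \ref{static} give the assertions on $a$, $B$ and $H$. In particular $\eta\le H\le2a\le C_K$. Let $\mathcal P$ be a two-scale limit of $\partial_xp_n$, which is bounded in $L^2((0,R)\times\T)$, and set $\cJ=H\mathcal P$. Test \eqref{staticrel} and $\partial_xp_n\to a_x$ against $\phi$. By Remark \ref{goodtimes} the resulting limits hold in measure in $\tau$. The sequences are bounded in $L^2(0,R)$ by Lemma \ref{avg}, so the limits also hold weakly. This is the claim.
\end{proof}

\subsection{The equation for the wrinkles}
On the fast time scale $\tau=t/\delta$, conservation of mass takes the form
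\begin{equation}\label{fastmass}
H_\tau+\cJ_y=0 .
\end{equation}
Let $\sS w=w-\xi\Re(\bar\xi w)$. This is a real-linear map of $\mathbb C$, with eigenvalues $1$ and $1-|\xi|^2=\sigma/u^2$.

\begin{proposition}\label{floer}
In the setting of Proposition \ref{cell}, assume \eqref{fastmass} and put $j=\cJ^{(0)}$. Then $\fint_0^R(\|Z_x\|_2^2+\|Z_\tau\|_2^2)\,d\tau\le C_K$, and
\begin{equation}\label{CR}
\sS Z_\tau=2iu^2\,\sS(Z_x-iVZ),\qquad j=\sigma a_x-\Im(\bar\xi B_\tau).
\end{equation}
The action
\[
\mathcal A=\int_\T\Big(\tfrac12\Im(\bar ZZ_x)-\tfrac\omega2|Z|^2-\tfrac{3\ell}{16}a|Z|^4+\tfrac\ell8|Z|^6\Big)dx
\]
satisfies, in distributions,
\begin{equation}\label{action}
\frac{d\mathcal A}{d\tau}=-\int_\T\frac{|\sS Z_\tau|^2}{2\sigma}\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{fastmass} says that $\cJ=j+\frac i2B_\tau e^{iy}-\frac i2\bar B_\tau e^{-iy}$. With \eqref{cellrel} this bounds $B_\tau$ and $B_x$, and hence $Z_\tau$ and $Z_x$. By \eqref{fejer}, $\sigma/H$ is a Poisson kernel:
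\[
\frac\sigma H=1+2\Re\sum_{m\ge1}(-\xi e^{iy})^m .
\]
So \eqref{cellrel} reads
\[
\sigma a_x=j-\tfrac i2\bar\xi B_\tau+\tfrac i2\xi\bar B_\tau,\qquad
-\sigma(B_x-iVB)=-\xi j+\tfrac i2B_\tau-\tfrac i2\xi^2\bar B_\tau .
\]
The first identity is the formula for $j$. Adding $\xi$ times the first to the second gives
\[
B_\tau=2iu^2\,(B_x-\xi a_x-iVB).
\]
Differentiating $B=2uZ$ and $a=u^2+|Z|^2$ yields $dB-\xi\,da=2u\,\sS\,dZ$. Since $a_\tau=0$ and $\sS(iZ)=iZ$, we obtain \eqref{CR}.

Because $|B|^2=4|Z|^2(a-|Z|^2)$, we have
\[
\frac{d\mathcal A}{d\tau}=\int\Im\big(\bar Z_\tau(Z_x-iVZ)\big)\,dx .
\]
This holds for smooth $Z$ by an integration by parts, and for bounded $Z\in H^1$ by approximation. Now use \eqref{CR} and $\Im(\overline{\sS w_1}\,\sS w_2)=\det\sS\cdot\Im(\bar w_1w_2)$.
\end{proof}

\begin{proposition}\label{relax}
In Proposition \ref{floer} let $R\ge4$, $\gamma(\tau)=2\langle|Z|^2\rangle$ and $W(c)=c\,|\sin\pi\Theta(c)|$. Then
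\[
\fint_0^R\Big(\|j-(a-\gamma)a_x\|_2+W(\gamma)+(\gamma+\eta-\min a)_+\Big)d\tau\le C_KR^{-1/4}.
\]
\end{proposition}

\begin{proof}
Let $\nu=\|Z_\tau\|_2$. We have $|\mathcal A|\le C_K(1+\|Z_x\|_2)$. So we may choose $\tau_1\in(0,\sqrt R)$ and $\tau_2\in(R-\sqrt R,R)$, outside any given null set, at which $|\mathcal A|\le C_KR^{1/4}$. By \eqref{action}, $\int_{\tau_1}^{\tau_2}\nu^2\le C_KR^{1/4}$. On the two remaining intervals we use $\int_0^R\nu^2\le C_KR$. The Cauchy--Schwarz inequality gives $\fint_0^R\nu\le C_KR^{-1/4}$.

It remains to bound the integrand by $C_K\nu$. By \eqref{CR}, $\|Z_x-iVZ\|_2\le C_K\nu$. Thus $Z\exp(-i\int_0^xV)$ varies by at most $C_K\nu$ over $[0,2\pi]$, and
\[
\big\|2|Z|^2-\gamma\big\|_\infty+|Z(\tau,0)|\,\big|e^{2\pi i\langle V\rangle}-1\big|\le C_K\nu .
\]
Hence $\sigma=a-\gamma+O(\nu)$ and, because $\langle a\rangle=1$, $\langle V\rangle=\Theta(\gamma)+O(\nu)$. The three bounds follow from these facts, $\sigma\ge\eta$ and the formula for $j$.
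\end{proof}

\subsection{The limit equation}
The coefficient $c$ in \eqref{limit} is only measurable, so we include a proof of regularity. It uses Angenent's parameter trick \cite{Ang}.

\begin{lemma}\label{analytic}
Let $0\le c\in L^\infty(0,T)$. Let $a\in L^2(0,T;H^1)$ be continuous on $[0,T]$ with values in distributions, with $\langle a\rangle=1$ and $a-c\ge\eta$. If $a$ solves \eqref{limit}, then $a(t)$ is real analytic for every $t\in[0,T)$.
\end{lemma}

\begin{proof}
Choose $t_1$ close to $T$ with $a(t_1)\in H^1$, and let $w(t)=a(t_1-t)$ and $b(t)=c(t_1-t)$. Take a smooth $\varphi$ with $\varphi(v)=v^2/2$ for $v\ge\eta$, with $\varphi'\ge\eta/2$ and with $\varphi''$ bounded. Then $w_t=\varphi(w-b)_{xx}$. By the Gagliardo--Nirenberg inequality, $\int w^4\le2\pi\|w\|_\infty^3\le C\|w\|_{H^1}^2$, so $\varphi(w-b)\in L^2_{t,x}$. Solutions with this property are unique, because the $H^{-1}$ distance between two of them does not increase.

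Galerkin approximations of this equation satisfy
\[
\frac{d}{dt}\|w_x\|_2^2=-2\int\varphi'w_{xx}^2-2\int\varphi''w_x^2w_{xx}\le-\frac\eta2\|w_{xx}\|_2^2+C\|w_x\|_2^6 .
\]
So $w\in\mathbb E:=L^2_tH^2_x\cap H^1_tL^2_x$ for a time that depends only on $\|w_x(0)\|_2$. For $w$ itself $\varphi''=1$ and $\int w_x^2w_{xx}=0$, so $\|w_x\|_2$ does not increase. By iteration, $w\in\mathbb E$ on $(0,t_1)$.

The map
\[
(v,\alpha)\mapsto\big(v_t-\tfrac12((v-b)^2)_{xx}-\alpha v_x,\ v(0)\big)
\]
is polynomial from $\mathbb E\times\R$ to $L^2_{t,x}\times H^1$. Its derivative in $v$ at $(w,0)$ is $v\mapsto(f,v(0))$, where $f=v_t-((w-b)v)_{xx}$. Testing with $v-v_{xx}$ gives
\[
\frac d{dt}\|v\|_{H^1}^2+\eta\|v_{xx}\|_2^2\le C(1+\|w\|_{H^2}^2)\|v\|_{H^1}^2+C\|f\|_2^2 .
\]
By the method of continuity the derivative is an isomorphism. The functions $w(t,x+\alpha t)$ depend continuously on $\alpha$ in $\mathbb E$ and are mapped to $(0,w(0))$. By the implicit function theorem they depend analytically on $\alpha$. Hence $w(t)$ is analytic for $0<t\le t_1$.
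\end{proof}

\subsection{Approximate solutions}
In this subsection and in Section \ref{sec5} we assume $0<\omega<1$.

\begin{definition}
An \emph{approximate solution} is a sequence $g_n$ that is uniformly positive, has unit mean, is bounded in $C^3([0,T];X)$, and satisfies
\[
\cE_n:=\partial_tg_n-\cF(g_n)\to0\quad\text{in }C^1([0,T];Y^*).
\]
\end{definition}

By Proposition \ref{smooth} the first three properties make $\cE_n$ bounded in $C^2([0,T];Y^*)$. So it suffices to check the convergence in $C([0,T];Y^*)$. The next result is the usual shallow water expansion; see \cite{Lan,BG}.

\begin{proposition}\label{consistent}
If $g_n$ is uniformly positive and bounded in $C^\infty([0,T]\times\T)$, then $\cF(g_n)-\cF_{\rm ref}(g_n)=O(\mu\delta^2)$ in $C^1([0,T];Y^*)$.
\end{proposition}

\begin{proof}
Let $\Phi_0=\psi=P(g)$, so that $\psi=\cL g+O(\mu\delta^2)$ in $C^\infty$. Define $\Phi_k$ by $\partial_z^2\Phi_k=-\partial_x^2\Phi_{k-1}$ and $\Phi_k|_{z=g}=\partial_z\Phi_k|_{z=0}=0$. Put $\widetilde\Phi=\sum_{k\le4}\mu^k\Phi_k$. Let $\Xi$ solve \eqref{ell} with a real datum $\chi$. Since $\Phi-\widetilde\Phi$ vanishes on the surface, we may replace $\Phi$ by $\widetilde\Phi$ in \eqref{form}. Integrating by parts,
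\[
\Big(\cG[g]\psi+\partial_x\int_0^g\widetilde\Phi_x\,dz,\ \chi\Big)=\mu^4\iint(\chi-\Xi)\,\partial_x^2\Phi_4=O(\mu^4)\|\chi\|_Y .
\]
The first entry of this pairing is also bounded in $C^2([0,T];Y^*)$. By interpolation it is $O(\mu^2)$ in $C^1([0,T];Y^*)$. Finally $\Phi_1=\frac12(g^2-z^2)\psi_{xx}$, so that
\[
\int_0^g\widetilde\Phi_x\,dz=g\psi_x+\frac\mu3(g^3\psi_{xx})_x+O(\mu^2)\quad\text{in }C^\infty .
\]
The claim follows because $\mu\le\delta^2$.
\end{proof}

\begin{proposition}\label{wrinkled}
Let $0\ne c\in\Sigma$, and let $a>c$ be a smooth even solution of \eqref{limit} on $[0,T]$ with $\langle a\rangle=1$. Put
\begin{equation}\label{theta}
\theta=\int_0^x\Big(\omega+\tfrac{3\ell}{16}c(2a-c)\Big)dx',\qquad B=\sqrt{c(2a-c)}\,e^{i\theta}.
\end{equation}
There is an even approximate solution with $g_n=H^\#+O(\delta)$ uniformly.
\end{proposition}

\begin{proof}
The function $B$ is periodic because $\Theta(c)\in\Z$. We have $H>0$, $\sigma=a-c$, $Z=\sqrt{c/2}\,e^{i\theta}$ and $\theta_x=V$. With $j=\sigma a_x$ it follows that
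\[
(j/H)^{(0)}=a_x,\qquad (j/H)^{(1)}=-\xi a_x=-(B_x-iVB).
\]
Define $\Psi$ by $\Psi_y=j/H-a_x$ and $\Psi^{(0)}=0$. Consider the equation
\[
(1+\partial_y^2)H_1=\Psi-2H_{xy}+2\omega H_{yy}+\tfrac\ell2\partial_y(H_y^3).
\]
The first Fourier coefficient of the right side is $-i\big((j/H)^{(1)}+B_x-iVB\big)=0$. So there is a unique smooth solution with $H_1^{(\pm1)}=0$, and it has $H_1^{(0)}=0$. The functions $H$, $\Psi$ and $H_1$ are invariant under $(x,y)\mapsto(-x,-y)$.

Let $g=H^\#+\delta H_1^\#$, corrected by a function of $t$ of size $O(\delta^\infty)$ so that $\langle g\rangle=1$. On two-scale functions $\delta\partial_x$ acts as $\partial_y+\delta(\partial_x-(\omega+o(1))\partial_y)$. Hence $\cL g$ and its time derivatives are bounded in $H^1$. Moreover, by the choice of $H_1$,
\[
P(g)-\psi\to0\quad\text{in }H^1,\qquad\text{where }\psi=a+\delta\Psi^\# .
\]
Note that $g\psi_x=j+O(\delta)$ and that $\psi_{xx},g_x=O(1/\delta)$. For real $\chi\in Y$, let $p,r,s$ be given by \eqref{prs} with datum $\chi$. By symmetry and Lemma \ref{avg},
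\begin{align*}
(\cG[g]\psi,\chi)&=\int\psi_x\,(gp_x+s_x-rg_x)\\
&=\int jp_x+O(\delta+\beta)\|\chi\|_Y=-(j_x,\chi)+o(1)\|\chi\|_Y .
\end{align*}
Thus $\cF(g)=-j_x+o(1)=a_t+o(1)$ in $Y^*$, uniformly in time. Since also $g_t=a_t+o(1)$ in $Y^*$, the proof is complete.
\end{proof}

\section{Estimates for the linearized problem}\label{sec5}

Let $g_n$ be an approximate solution that is either bounded in $C^\infty([0,T]\times\T)$ or given by Proposition \ref{wrinkled}. Let $X_0\subset X$ and $Y_0^*\subset Y^*$ be the subspaces of elements with zero mean. In the second case we also require them to be even. We take $\eta$ so small that $U$ contains a ball of fixed radius around each $g_n(t)$, and we put $A(t)=\cF'(g_n(t))$.

\begin{proposition}\label{resolvent}
There are $C_0,\lambda_0>0$ with the following property. If $\lambda\ge\lambda_0$, $n\ge n_0(\lambda)$, $t\in[0,T]$ and $\Re\zeta=-\lambda$, then $\zeta-A(t):X_0\to Y_0^*$ has an inverse of norm at most $C_0$.
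\end{proposition}

\begin{proof}
\emph{Step 1: a G\aa rding inequality.} Pair $(\zeta-A)v$ with $\cL v$ and take real parts. By Proposition \ref{smooth} and Lemma \ref{weights}(a),(c), if $\lambda\delta$ is small then
\begin{equation}\label{garding}
\|v\|_X+\sqrt\lambda\,\|\Pi v\|_2\le C\big(\|(\zeta-A)v\|_{Y^*}+\|v\|_2\big).
\end{equation}
The same holds along the segment joining $A$ to the Fourier multiplier $\cG[1]\cL$. Hence $\zeta-A$ is Fredholm of index zero, and it suffices to prove that $\|v\|_X\le C_0\|(\zeta-A)v\|_{Y^*}$.

\emph{Step 2: compactness.} If the proposition fails, then along a subsequence there are $\lambda_n\to\infty$ with $\lambda_n\delta\to0$, numbers $\zeta_n$ with real part $-\lambda_n$, times $t_n$ and functions $v_n\in X_0$ such that
\[
\|v_n\|_X=1,\qquad \zeta_nv_n+\partial_x\big(J'(g_n)v_n\big)\to0\quad\text{in }Y^* .
\]
Here $g_n$ is evaluated at $t_n$. We may assume that it has a smooth profile $(a,B)$, with $Z=0$ in the first case and $Z=\sqrt{c/2}\,e^{i\theta}$ in the second. In both cases $Z_x=iVZ$.

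By \eqref{garding}, $\Pi v_n\to0$ in $L^2$ while $\|v_n\|_2$ stays away from zero. So in Lemma \ref{weights}(b) we have $v^{(0)}=0$ and $(v^{(1)},v^{(-1)})\ne0$. Put $v^{(m)}=0$ for $|m|\ge2$. Let $\cJ$ and $\mathcal I$ be two-scale limits of $J(g_n)$ and $J'(g_n)v_n$.

For smooth $\phi$, the functions $\delta\phi e^{-imNx}$ are bounded in $Y$ and tend to zero in $L^2$. Testing $\partial_xJ(g_n)=\cE_n-\partial_tg_n$ with them shows that $\cJ_y=0$. Testing the equation for $v_n$ shows that $\delta\zeta_n$ is bounded. So we may assume $\delta\zeta_n\to i\alpha$ with $\alpha\in\R$, and the same test gives
\begin{equation}\label{linmass}
\alpha v^{(m)}+m\,\mathcal I^{(m)}=0\qquad(m\in\Z).
\end{equation}

\emph{Step 3: the linearized equation for the wrinkles.} For fixed $\tau$ and small $\eps$, the sequence $g_n+\eps\Re(e^{i\alpha\tau}v_n)$ lies in $U$. It has profile $(a,B+\eps\dot B(\tau))$, where
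\[
\dot B(\tau)=e^{i\alpha\tau}v^{(1)}+e^{-i\alpha\tau}\overline{v^{(-1)}} .
\]
By Proposition \ref{smooth}, any two-scale limit of its flux equals $\cJ+\eps\Re(e^{i\alpha\tau}\mathcal I)$ up to $O(\eps^2)$ in $L^2$. Apply Proposition \ref{cell} to this sequence, regarded as constant in time. We find that
\[
B+\eps\dot B(\tau)\qquad\text{and}\qquad\cJ+\eps\Re(e^{i\alpha\tau}\mathcal I)
\]
satisfy \eqref{cellrel} up to $O(\eps^2)$ in $L^2$. By \eqref{linmass} they satisfy \eqref{fastmass} exactly. The derivation of \eqref{CR} is pointwise algebra, so \eqref{CR} holds up to $O(\eps^2)$. Differentiating at $\eps=0$, we see that $\dot Z=\sS^{-1}\dot B/(2u)$ solves
\[
\sS\dot Z_\tau=2iu^2\,\sS\mathcal D\dot Z,\qquad \mathcal D\dot Z:=\dot Z_x-iV\dot Z-\tfrac{3\ell}{2}\,i\sigma\Re(\bar Z\dot Z)\,Z .
\]

\emph{Step 4: conclusion.} The real bilinear form $\int\Im(\bar w_1\mathcal Dw_2)$ is symmetric. As in \eqref{action},
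\[
\frac{d}{d\tau}\int\Im\big(\overline{\dot Z}\,\mathcal D\dot Z\big)=-\int\frac{|\sS\dot Z_\tau|^2}{\sigma}.
\]
Since $\dot Z$ is periodic in $\tau$, we get $\dot Z_\tau=0$ and $\mathcal D\dot Z=0$.

If $Z=0$, then $\dot Z_x=i\omega\dot Z$. This forces $\dot Z=0$, because $\omega\notin\Z$. Otherwise $\ell>0$, and we write $\dot Z=Z(f_1+if_2)$ with $f_1,f_2$ real. Then
\[
f_1'=0,\qquad f_2'=\tfrac34\ell c\,(a-c)f_1 .
\]
Since $\langle a-c\rangle>0$, periodicity gives $f_1=0$, so $f_2$ is constant. As $g_n$ and $v_n$ are even, $f_2$ is odd and hence zero.

Thus $\dot B=0$. The same argument applies to $iv_n$. Therefore $v^{(1)}=v^{(-1)}=0$, a contradiction.
\end{proof}

We now pass to time-dependent coefficients by freezing them, as in the theory of exponential dichotomies \cite{Cop}.

\begin{proposition}\label{shadow}
For large $n$ there is a solution $h_n$ of \eqref{muskat} on $[0,T]$ with
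\[
\|h_n-g_n\|_{C([0,T];X)}\le C\|\cE_n\|_{C^1([0,T];Y^*)} .
\]
The same holds with $\cF+\mathcal B_n$ in place of $\cF$, in the equation and in $\cE_n$, if $\mathcal B_n\to0$ in $C^3(U;Y_0^*)$.
\end{proposition}

\begin{proof}
Extend $A$ by constants outside $[0,T]$. It is then uniformly Lipschitz in $t$. For small $\eps>0$, take a partition $\sum_{k\in\Z}\chi_k^2=1$ with $\chi_k(t)=\chi(t/\eps-k)$ and $\chi\in C_c^\infty(-1,1)$. Give $H^1(\R)$ the norm $(\|f\|^2+\eps^2\|f_t\|^2)^{1/2}$.

By Proposition \ref{resolvent} and Plancherel's theorem, $\partial_t-\lambda-A(\eps k)$ has an inverse $\mathcal K_k$ on $H^1(\R;Y_0^*)$. Its norm is at most $C_0$ into $H^1(\R;X_0)$. Since $\zeta(\zeta-A)^{-1}=1+A(\zeta-A)^{-1}$, its norm into $H^1(\R;Y_0^*)$ is at most $C/\lambda$. Now
\[
(\partial_t-\lambda-A)\sum_k\chi_k\mathcal K_k\chi_k=1+\sum_k\big(\chi_k'+\chi_k(A(\eps k)-A)\big)\mathcal K_k\chi_k .
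\]
The last sum has norm at most $C((\eps\lambda)^{-1}+\eps)$. We fix $\eps$, and then $\lambda$, so that this is less than $1/2$. This gives a bounded right inverse of $\partial_t-\lambda-A$. Conjugating by $e^{\lambda t}$ and restricting to $[0,T]$, we obtain a right inverse
\[
\mathcal K:H^1(0,T;Y_0^*)\to H^1(0,T;X_0)
\]
of $\partial_t-A$, bounded uniformly in $n$.

It remains to solve $v=\mathcal K(\mathcal Q(v)-\cE_n)$, where $\mathcal Q(v)=\cF(g_n+v)-\cF(g_n)-Av$. We have $H^1(0,T)\subset C([0,T])$. So by Proposition \ref{smooth}, $\mathcal Q$ maps a ball of small radius $\rho$ in $H^1(0,T;X_0)$ into $H^1(0,T;Y_0^*)$ with Lipschitz constant $C\rho$. The contraction principle gives $v$, and $h_n=g_n+v$ is the solution. The term $\mathcal B_n(g_n+v)-\mathcal B_n(g_n)$ adds only $o(1)$ to the Lipschitz constant.
\end{proof}

\begin{remark}\label{muzero}
Sections \ref{sec3}--\ref{sec5} also cover $\mu=0$, that is, $\cF(h)=-\partial_x(h\,\partial_x\cL h)$. In this case $X=H^3$, $Y=H^1$, $\cG[h]\psi=-\partial_x(h\psi_x)$, $p=\psi$, $r=s=0$ and $\beta=\ell=0$. The proofs are the same, with the corresponding terms absent.
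\end{remark}

\section{Rigorous justification of the limit models}\label{sec6}

\subsection{Convergence of positive films}
We first show that positivity bounds the total dissipation.

\begin{proposition}\label{dissip}
Let $h_n$ be solutions on $[0,T]$ such that
\begin{equation}\label{hyp}
h_n\ge\eta,\qquad \delta\|\partial_xh_n(0)\|_2\le C,\qquad\text{and}\quad \bo\le\tfrac1{10}\ \text{ or }\ \delta\|h_n(T)\|_\infty\le C .
\end{equation}
Then $\int_0^{T_1}D(h_n)\,dt$ is bounded for each $T_1<T$.
\end{proposition}

\begin{proof}
Let $e(t)=-E(h_n(t))$. It is nondecreasing, $e(0)\ge-C$, and $e\le\pi\|h_n\|_\infty$.

We claim that $e(T)\le C/\delta$. Let $m=\|h_n(T)\|_\infty$. Only the case $\bo\le1/10$ and $m\ge2$ needs an argument. The component of $\{h_n(T)>m/2\}$ that contains the maximum has length $l\le4\pi/m$, and the variation of $h_n(T)$ on it is at least $m$. So the surface term in $E$ is at least
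\[
\frac{\delta^2}{\mu}\Big(\sqrt{l^2+\mu m^2}-l\Big)\ge\min\Big\{\frac{m}{3\,\bo},\ \frac{\delta^2m^3}{12\pi}\Big\}.
\]
Since $1/(3\,\bo)>\pi$, we get $e(T)\le(\pi m-\delta^2m^3/12\pi)_+\le C/\delta$.

By \eqref{energy} and Lemma \ref{sup}, $e'\ge\min\{\delta^{-4/3},e^3/C\}$ once $e$ exceeds a fixed constant. If $e(T_1)$ exceeds it, then
\[
T-T_1\le\int_{e(T_1)}^{C/\delta}\big(\delta^{4/3}+Ce^{-3}\big)\,de\le C\delta^{1/3}+Ce(T_1)^{-2}.
\]
So $e(T_1)$ is bounded, and \eqref{energy} concludes the proof.
\end{proof}

\begin{theorem}\label{thm1}
Assume \eqref{regime}, and let $h_n$ be solutions of \eqref{muskat} on $[0,T]$ satisfying \eqref{hyp}. There are $a\in L^2_{\rm loc}([0,T);H^1)$ and $c\in L^\infty(0,T)$ such that, along a subsequence:
\begin{enumerate}
\item[(i)] $h_n(t)\to a(t)$ weakly as measures for every $t\in[0,T)$, and $\fc(h_n)\to c$ weakly-$*$ in $L^\infty(0,T)$;
\item[(ii)] $a$ solves \eqref{limit}, $0\le c(t)\le\min a(t)-\eta$ almost everywhere, and $a(t)$ is real analytic for every $t\in[0,T)$;
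\item[(iii)] $\dist(\fc(h_n(t)),\Sigma)\to0$ in measure, and hence $c\le\sup\Sigma$;
\item[(iv)] if $c=0$, in particular if $\Sigma=\{0\}$, then $a$ solves \eqref{bouss} and $\|h_n(t)-a(t)\|_\infty\to0$ in measure.
\end{enumerate}
\end{theorem}

\begin{proof}
By a diagonal argument it suffices to work on $[0,T_1]$ with $T_1<T$. Write $D_n=D(h_n)$ and $c_n=\fc(h_n)$.

\emph{Step 1: compactness.} By Proposition \ref{dissip} and Lemma \ref{avg}, $J(h_n)$ is bounded in $L^2_tL^1_x$. So each Fourier coefficient of $h_n$ is equicontinuous in time. We may assume that they all converge uniformly and that (i) holds. By Lemma \ref{static}, Fatou's lemma and Remark \ref{goodtimes}, we have $a\in L^2(0,T_1;H^1)$ and $\|p_n-a\|_\infty\to0$ in measure.

Let $\tilde p_n=p_n$ when $D_n\le\delta^{-4/3}$, and $\tilde p_n=0$ otherwise. Fix a real $\phi\in C^\infty(\T)$ and put
\begin{align*}
e_n(t)&=\int J(h_n)\phi'\,dx+\int\big(\tfrac12\tilde p_n^2-c_nh_n\big)\phi''\,dx,\\
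d_n(t)&=\min\big\{1,\ W(c_n)+(c_n+\eta-\min p_n)_+\big\}.
\end{align*}
Lemmas \ref{avg} and \ref{sup} give
\begin{equation}\label{equi}
|e_n|+d_n+\|\tilde p_n\|_\infty^2\le C(1+D_n)^{2/3}.
\end{equation}

\emph{Step 2: short time windows.} Fix $K\ge1$ and $R\ge4$. Call an interval $I\subset[0,T_1]$ of length $R\delta$ \emph{good} if $\fint_ID_n\le K$. We claim that
\begin{equation}\label{window}
\limsup_{n\to\infty}\ \sup_{I\text{ good}}\Big(\Big|\fint_Ie_n\Big|+\fint_Id_n\Big)\le C_{K,\phi}\,R^{-1/4}.
\end{equation}
Along any subsequence, take good intervals $I_n=[t_n,t_n+R\delta]$ with $t_n\to t_*$, and write $t=t_n+\delta\tau$. For $\varphi\in C^\infty(\T)$ and $m\in\Z$,
\begin{equation}\label{massn}
\frac d{d\tau}\int h_n\,\varphi e^{-imNx}dx=\int J(h_n)\,(\delta\varphi'-im\delta N\varphi)\,e^{-imNx}dx .
\end{equation}
The right side is bounded in $L^2(0,R)$. By the Arzel\`a--Ascoli theorem, we may assume that $h_n$ has a profile $(a(t_*),B(\tau))$ for every $\tau\in[0,R]$. Thus Proposition \ref{cell} applies.

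By Lemma \ref{static} and Remark \ref{goodtimes}, the integral on the left of \eqref{massn}, which is bounded, tends in measure to $\int H^{(m)}\varphi$. The limit of \eqref{massn} is therefore \eqref{fastmass}. In the same way, $c_n\to\gamma(\tau)$ and $\|p_n-a(t_*)\|_\infty\to0$ in measure. Using \eqref{equi} and writing $a=a(t_*)$, we get
\begin{align*}
\fint_{I_n}e_n&\to\fint_0^R\!\int\big(j-(a-\gamma)a_x\big)\phi'\,dx\,d\tau,\\
\fint_{I_n}d_n&\to\fint_0^R\min\big\{1,\ W(\gamma)+(\gamma+\eta-\min a)_+\big\}\,d\tau .
\end{align*}
Proposition \ref{relax} now gives \eqref{window}.

\emph{Step 3: summation.} Divide $[0,T_1]$ into intervals of length $R\delta$ and one shorter remainder. The intervals that are not good have total length at most $C/K+R\delta$. For $\chi\in C^1([0,T_1])$, the bounds \eqref{equi} and \eqref{window} and H\"older's inequality give
\[
\limsup_{n\to\infty}\Big(\Big|\int_0^{T_1}\chi e_n\,dt\Big|+\int_0^{T_1}d_n\,dt\Big)\le C_KR^{-1/4}+CK^{-1/3},
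\]
with constants depending on $\chi$ and $\phi$. Let $R\to\infty$ and then $K\to\infty$. We obtain $e_n\to0$ in distributions and $d_n\to0$ in $L^1$.

Since $\int J(h_n)\phi'=\frac d{dt}\int h_n\phi$, the first limit says that
\[
\frac d{dt}\int a\phi+\int\big(\tfrac12a^2-ca\big)\phi''=0,
\]
which is \eqref{limit}. The second says that $W(c_n)\to0$ and $(c_n+\eta-\min a)_+\to0$ in measure. Hence $c\le\min a-\eta$, and Lemma \ref{analytic} completes (ii). Since $\min a\le1$ and the zeros of $W$ in $[0,1)$ form the set $\Sigma$, we also obtain (iii).

If $c=0$, we may assume that $c_n\to0$ almost everywhere. At such a time, Lemma \ref{static} shows that every subsequence with bounded dissipation and a profile has $B=0$. Remark \ref{goodtimes} then gives (iv).
\end{proof}

\begin{corollary}\label{break}
Let $h_0>\eta$ be smooth, of unit mean, and not real analytic. Let $T_\eta$ be the supremum of the times $T$ such that \eqref{muskat} has a solution on $[0,T]$ with $h(0)=h_0$ and $h\ge\eta$. Then $T_\eta\to0$ as $\Bo\to\infty$, uniformly for $\bo\le1/10$.
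\end{corollary}

\begin{proof}
Otherwise there are such solutions on a fixed interval along a sequence satisfying \eqref{regime} with $\ell=0$. By Theorem \ref{thm1}, $h_0=a(0)$ would be analytic.
\end{proof}

\subsection{Realization of the limits}

\begin{theorem}\label{thm2}
Assume \eqref{regime} with $0<\omega<1$, and let $c\in\Sigma$. Let $a\in C^\infty([0,T]\times\T)$ solve \eqref{limit} with this constant $c$, with $\langle a\rangle=1$ and $a>c$. If $c>0$, assume that $a$ is even. For large $n$ there are solutions $h_n$ of \eqref{muskat} on $[0,T]$ that satisfy \eqref{hyp} for some $\eta>0$ and
\[
\big\|h_n-a-\sqrt{c(2a-c)}\,\cos(Nx+\theta)\big\|_{L^\infty([0,T]\times\T)}\to0,
\]
with $\theta$ as in \eqref{theta}. If $c=0$, the left side is at most $C/\Bo$.
\end{theorem}

\begin{proof}
If $c=0$, take $g_n=a$. By Proposition \ref{consistent} this is an approximate solution with $\cE_n=O(\delta^2)$. If $c>0$, take $g_n$ from Proposition \ref{wrinkled}. In both cases apply Proposition \ref{shadow}. The norm of $X$ controls $\|v\|_\infty+\|\delta v_x\|_\infty$, which gives the convergence and \eqref{hyp}.
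\end{proof}

\begin{corollary}\label{sharp}
Assume \eqref{regime} with $0<\omega<1$. All the limits in Theorem \ref{thm1} solve \eqref{bouss} if and only if \eqref{criterion} holds.
\end{corollary}

\begin{proof}
As $c$ ranges over $(0,1)$, so does $c(2-c)$. Hence \eqref{criterion} is equivalent to $\Sigma=\{0\}$, and in that case Theorem \ref{thm1}(iv) applies. Otherwise take $0\ne c\in\Sigma$. Solve \eqref{limit} backward in time from a smooth, even, nonconstant final datum $a(T)>c$ of unit mean. This is a uniformly parabolic problem. By Theorem \ref{thm2} the solution is a limit. It does not solve \eqref{bouss}, since that would give $c\,a_{xx}=0$.
\end{proof}

\begin{remark}
For $c=0$, the final profile $a(T)$ is an arbitrary smooth positive function of unit mean, and $a(0)\to1$ uniformly as $T\to\infty$. Thus, for large non-resonant Bond numbers, an arbitrarily flat film can grow arbitrarily close to any such profile without rupturing on the way.
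\end{remark}

\subsection{The refined approximation at order $O(\mu^{3/2})$}

\begin{theorem}\label{thm3}
Fix $\bo>0$ and $\kappa>0$, and let $1/\Bo=\sqrt\mu/\bo$. Let $a$ be a smooth positive solution of \eqref{bouss} on $[0,T]$ with unit mean. There are $C,\mu_1>0$ with the following property. For every $\mu\in(0,\mu_1)$ with $\dist(\sqrt{\Bo},\Z)\ge\kappa$, there are a solution $h^{\rm MU}$ of \eqref{muskat} and a positive solution $h^{\rm ref}\in C([0,T];H^3)$ of \eqref{refined} such that
\[
\|h^{\rm MU}-a\|_{L^\infty([0,T]\times\T)}\le C\mu^{1/2},\qquad \|h^{\rm MU}-h^{\rm ref}\|_{L^\infty([0,T]\times\T)}\le C\mu^{3/2}.
\]
\end{theorem}

\begin{proof}
Arguing by contradiction, it suffices to treat a sequence satisfying \eqref{regime} with $\ell=0$ and $0<\omega<1$. Here $\mu=\bo^2\delta^4$. Insert $g_n=a+\delta^2a_1+\delta^4a_2$ into \eqref{refined}. The terms of order $\delta^2$ and $\delta^4$ vanish if
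\[
\partial_ta_k+\partial_x^2(a\,a_k)=\partial_xf_k,\qquad k=1,2,
\]
where $f_k$ is smooth and determined by the previous terms. We solve these linear equations backward from $a_k(T)=0$, which is their parabolic direction. Then $g_n$ is bounded in $C^\infty$, has unit mean, and solves \eqref{refined} up to $O(\delta^6)$. Propositions \ref{consistent} and \ref{shadow} give a solution $h^{\rm MU}=g_n+O(\delta^6)$.

Next we use the setting of Remark \ref{muzero}, in which $g_n$ is also an approximate solution. The remaining term of \eqref{refined} is the quartic map $\mathcal B_n(h)=-\frac\mu3\partial_x^2(h^3h_{xx})$. In that setting
\[
\|v\|_\infty+\|\delta v_x\|_\infty+\|\delta^2v_{xx}\|_2+\|\delta^3v_{xxx}\|_2\le C\|v\|_X .
\]
So $\mathcal B_n$ and its derivatives are $O(\mu\delta^{-3})=O(\delta)$ as maps from $U$ to $H^{-1}$. The second part of Proposition \ref{shadow} gives a solution $h^{\rm ref}=g_n+O(\delta^6)$. Since $\delta^2=\sqrt\mu/\bo$, both estimates follow.
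\end{proof}

\end{document}
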